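# Exact Training Problems for Finite Adaptability

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two-stage robust linear optimization with $K$ precomputed recourse decisions, we construct training problems on finitely many parameter vectors whose solutions are feasible on an entire uncertainty polytope. The training points are variables, and their assignment to decisions obeys a parity condition. Under right-hand side uncertainty, this reduces the problem to a number of linear programs that depends only on $K$ and the number $N$ of vertices of the polytope. It proves a conjecture of Kedad-Sidhoum, Medvedev, and Meunier, who treated $K\le 3$. For each fixed $K\ge2$, the running time is $2^{O(N^{K-1})}$ times a polynomial, and the exponent is optimal under the exponential time hypothesis. We also show that the problem is NP-hard if any one of three restrictions is dropped: bounded $K$, bounded $N$, and certain constraint matrices. With uncertain matrices and unbounded $N$, it is $\exists\mathbb R$-complete for every fixed $K\ge 2$.

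## 1 Introduction

Finite adaptability asks a decision maker to prepare a short list of plans and to select one after the data become known. Such a list can be inspected and rehearsed in advance, and it accommodates integer decisions. The difficulty is that every parameter vector in a continuum must be served by some plan, and the regions served by the plans are unknown beforehand.

In this paper, we replace the continuum by a finite training set without any loss. With $[K]=\{1,\dots,K\}$ and a polytope $\Xi$ given by its $N$ vertices, we consider the *finite adaptability problem*

$$
\begin{aligned}
\text{(FA)}\qquad &\underset{x\in X,\ y^1,\dots,y^K\in Y}{\text{minimize}}\ \ \langle c,x\rangle+\max_{k\in[K]}\langle d,y^k\rangle\\
&\text{subject to}\quad \forall \xi\in\Xi\ \ \exists k\in[K]:\ \ A(\xi)x+B(\xi)y^k\le b(\xi),
\end{aligned}
$$

where $A,B,b$ are affine in $\xi$ and $X,Y$ are polyhedra. All data are rational, and variables are continuous unless stated otherwise. We say that (FA) has *fixed matrices* if $A$ and $B$ do not depend on $\xi$.

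Bertsimas and Caramanis [2] introduced the problem. They proved NP-hardness for $K=2$ and fixed matrices when the dimension of $\Xi$ is unrestricted. Computational approaches include mixed-integer formulations for binary recourse [6], a branch-and-bound method that in general converges only asymptotically [16], and parameterized partitions [13]. Cardinal, Goaoc, and Wajsbrot [3] obtain polynomial time when $K$, the dimension of $\Xi$, and the number of decision variables are all bounded. In their classification of robust problems, Poss, Kurtz, Goerigk, and Henke [12] list (FA) with fixed $K\ge2$ and uncertain $A$ as NP-hard, without a matching membership result.

The closest work is by Kedad-Sidhoum, Medvedev, and Meunier [8], who allow any number of decision variables. Let $f_j$ be the number of $j$-dimensional faces of $\Xi$. For fixed matrices, they solve (FA) using $3^{f_0}$ linear programs when $K=2$ and $7^{f_0+f_1}$ when $K=3$. They conjecture that these theorems extend to every $K$. To our knowledge, no case with $K\ge4$ has been settled beyond one-dimensional $\Xi$.

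We prove the conjecture. Theorem 4.1 solves (FA) with fixed matrices using

$$
\Pi=K^{f_0}\prod_{j=1}^{K-2}2^{f_j\binom{K-1}{j+1}} \tag{1.1}
$$

linear programs. The count is $2^{f_0}$ for $K=2$ and $3^{f_0}2^{f_1}$ for $K=3$, so the known cases improve as well. Theorem 5.1 gives a matching lower bound. The table summarizes the resulting classification.

| Matrices | $K$ | $\Xi$ | Complexity | Theorem |
|---|---|---|---|---|
| fixed | bounded | bounded $N$ | polynomial | 4.1 |
| fixed | 2 | polygon | NP-complete | 5.2 |
| fixed | part of input | triangle | NP-complete | 5.2 |
| uncertain | 2 | interval | NP-hard | 5.3 |
| uncertain | any fixed $K\ge2$ | simplex | $\exists\mathbb R$-complete | 5.3 |

Our formulation resembles the approach of Royset and Lejeune [14], whose terminology we use. They optimize decisions on a finite training set. Their *adaptive minimum decision rule* (AMDR) then selects, for each new parameter vector, the best of the trained decisions. The guarantee contains an error proportional to the diameter of the parameter set. We have two similar steps and avoid such an error by letting the training points move along the faces of $\Xi$. Two devices in our main proof also have analogues in [14]: binary information that is eventually constant along a sequence, and affine separation of labeled training points with a margin.

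The topological tools are classical. We use the counting argument behind Sperner's lemma [15] and the trace argument behind the Hopf–Lefschetz theorem [10]. Homological and homotopical certificates of coverage appear in [4, 11], while [8] relies on theorems of Fan and Berge. The new ingredient is a necessary and sufficient certificate that imposes only *linear* constraints on the decisions and the training points. Our results concern worst-case complexity, and we report no numerical tests.

Section 2 defines the training problems and Section 3 proves that they are exact. Section 4 derives algorithms. Section 5 states lower bounds and Section 6 concludes. Section 7 contains the proofs for Section 5.

## 2 Framework

After passing to its affine hull, we assume that $\Xi\subset\mathbb R^r$ has dimension $r$. Faces are nonempty and include $\Xi$ itself. We write $G\lessdot F$ when $G$ is a facet of $F$. Let

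$$
\psi(\xi,x,y)=\max_i\big[A(\xi)x+B(\xi)y-b(\xi)\big]_i .
$$

Given $(x,y^1,\dots,y^K)$, the AMDR prescribes at $\xi$ a decision $y^k$ with the lowest value of $\psi(\xi,x,y^k)$. The constraint in (FA) says that this prescription is always feasible. Equivalently, the closed convex sets $\{\xi\mid\psi(\xi,x,y^k)\le0\}$, $k\in[K]$, cover $\Xi$.

### 2.1 Training Problem

Two decisions that are feasible at the two ends of a segment may both fail in between. This cannot happen if some point of the segment is served by both. We extend this observation by placing, on faces of dimension $j$, training points that are served by $j+1$ decisions.

Let $\mathcal P$ be the set of pairs $(F,S)$, where $F$ is a face and $S\subset[K]$ has $|S|=\dim F+1$. A *pattern* is a vector $z\in\{0,1\}^{\mathcal P}$ such that

$$
\sum_{k\in[K]} z_{v,\{k\}}=1\quad\text{for every vertex } v, \tag{2.1}
$$

and, for every face $F$ with $\dim F\ge1$ and every $T\subset[K]$ with $|T|=\dim F$,

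$$
\sum_{k\notin T}z_{F,T\cup\{k\}}\equiv\sum_{G\lessdot F}z_{G,T}\pmod 2. \tag{2.2}
$$

A pair $(F,S)$ is *active* if $z_{F,S}=1$. Thus, each vertex receives one label. If the ends of an edge have different labels, then the active pairs on that edge form a graph on $[K]$ in which exactly those two labels have odd degree. In particular, a path connects them.

Each pattern defines a *training problem*, in which the training points $\xi^{F,S}$ are optimized together with the decisions:

$$
\begin{aligned}
\text{(TP)}(z)\qquad &\text{minimize}\ \ \langle c,x\rangle+\max_{k\in[K]}\langle d,y^k\rangle\\
&\text{subject to}\ \ x\in X,\quad y^1,\dots,y^K\in Y,\\
&\qquad \xi^{F,S}\in F,\quad \psi(\xi^{F,S},x,y^k)\le0\qquad\forall \text{ active }(F,S),\ k\in S.
\end{aligned}
$$

With fixed matrices, this is a linear program. We write $\xi^{F,S}$ as a convex combination of the vertices of $F$ and use one auxiliary variable for the maximum.

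### 2.2 Enumeration of Patterns

It helps to express (2.2) by linear maps over the two-element field. Let $\mathcal S$ be the vector space whose basis consists of all subsets of $[K]$. Let $\mathcal V$ be the one whose basis consists of the faces of $\Xi$ and $\emptyset$. We regard $\emptyset$ as the only facet of a vertex and define

$$
\partial S=\sum_{k\in S}\big(S\setminus\{k\}\big),\qquad DF=\sum_{G\lessdot F}G,\qquad ZF=\sum_{S}z_{F,S}\,S,
$$

with $\partial\emptyset=0$, $D\emptyset=0$, and $Z\emptyset=\emptyset$. Then $\partial^2=0$. Also $D^2=0$, because a face of codimension two in $F$ lies in exactly two facets of $F$ [18]. Given (2.1), the equations (2.2) are equivalent to

$$
\partial Z=ZD. \tag{2.3}
$$

**2.1 Proposition** (number of patterns). *Choose a label for every vertex, and choose $z_{F,S}\in\{0,1\}$ arbitrarily for every $(F,S)\in\mathcal P$ with $\dim F\ge1$ and $K\notin S$. Each such choice extends to exactly one pattern, which is obtained from the equations (2.2) with $K\notin T$. Consequently, there are $\Pi$ patterns. Moreover,*

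$$
\log_2\Pi<\binom{N+K-1}{K-1}\qquad\text{and}\qquad|\mathcal P|<\binom{N+K}{K}.
$$

**Proof.** We proceed by increasing $\dim F$. For $K\notin T$, equation (2.2) contains the single undetermined entry $z_{F,T\cup\{K\}}$ and therefore fixes it.

To verify the remaining equations, let $e=\partial ZF+ZDF$. By induction, (2.3) holds on faces of lower dimension, so $\partial e=\partial ZDF=ZD^2F=0$. Every set $T$ appearing in $e$ contains $K$. The corresponding sets $T\setminus\{K\}$ then appear in $\partial e$ without cancellation. Hence $e=0$.

Counting the choices gives (1.1). A $j$-dimensional face is determined by any $j+1$ of its vertices that are affinely independent, so $f_j\le\binom N{j+1}$. The two bounds follow from $K\le2^{K-1}$ and the identity $\sum_{i\ge0}\binom Ni\binom Li=\binom{N+L}{L}$. ∎

Only faces of dimension at most $K-1$ take part in this construction.

## 3 Exactness

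The main theorem is purely geometric.

**3.1 Theorem** (covering certificate). *For closed convex sets $C_1,\dots,C_K\subset\mathbb R^r$, the following are equivalent:*

*(a) $\Xi\subset C_1\cup\dots\cup C_K$.*

*(b) There are a pattern $z$ and, for every active pair $(F,S)$, a point $\xi^{F,S}\in F\cap\bigcap_{k\in S}C_k$.*

**Proof.** The case $r=0$ is trivial, so let $r\ge1$.

Suppose that (a) holds. For $\nu\in\mathbb N$, take a triangulation of $\Xi$ whose simplices have diameter at most $1/\nu$ and that restricts to a triangulation of every face. Label each vertex of the triangulation by an index $k$ such that it lies in $C_k$. Let $z^\nu_{F,S}$ be the parity of the number of $(\dim F)$-dimensional simplices in $F$ with label set $S$. Clearly, (2.1) holds.

For (2.2), let $j=\dim F=|T|$. Count the pairs consisting of a $j$-simplex in $F$ and a facet of that simplex with label set $T$. A $j$-simplex contributes one if its label set is $T\cup\{k\}$ with $k\notin T$, two if its label set is $T$, and zero otherwise. A $(j-1)$-simplex with label set $T$ contributes one if it lies in a facet of $F$, and two otherwise. This proves (2.2).

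There are finitely many patterns, so $z^\nu$ equals some $z$ along a subsequence. For an active pair $(F,S)$ and each $\nu$ in that subsequence, some simplex in $F$ of diameter at most $1/\nu$ meets every $C_k$, $k\in S$. A cluster point of these simplices serves as $\xi^{F,S}$. Thus, (b) holds.

Next, suppose that (b) holds and that some $\bar\xi\in\Xi$ lies in no $C_k$. We derive a contradiction in three steps.

*Step 1: separation with a margin.* Since $\bar\xi\notin C_k$, there are vectors $a_1,\dots,a_K$ with

$$
\langle a_k,\xi^{F,S}-\bar\xi\rangle>1\qquad\forall\text{ active }(F,S),\ k\in S. \tag{3.1}
$$

These finitely many strict inequalities survive small perturbations. Let $\pi_F$ be the orthogonal projection onto the linear space parallel to $F$. We may then assume, for every face $F$ and every $S\subset[K]$, that the vectors $\pi_Fa_k$, $k\in S$, are linearly independent if $|S|\le\dim F$ and affinely independent if $|S|=\dim F+1$. Indeed, each of these requirements fails only on a proper algebraic set.

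*Step 2: a map in the opposite direction.* Let $\Gamma_F$ be the cone of vectors $a$ such that every point of $F$ minimizes $\langle a,\cdot\rangle$ over $\Xi$. We recall three facts about the normal fan [18, Chapter 7]:

- The polyhedral cone $\Gamma_G$ spans $\ker\pi_G$.
- Its facets are the cones $\Gamma_F$ with $G\lessdot F$.
- The intersection $\Gamma_F\cap\Gamma_{F'}$ is the cone of the smallest face containing $F\cup F'$.

Define

$$
W(S,F)=\Big\{\mu\in[0,\infty)^K\ \Big|\ \sum_k\mu_k=1,\ \ \mu_k=0\ \ \forall k\notin S,\ \ \sum_k\mu_ka_k\in\Gamma_F\Big\}.
$$

Every $\mu\in W(S,F)$ satisfies $\sum_k\mu_k\pi_Fa_k=0$. Step 1 therefore gives

$$
W(S,F)=\emptyset\ \text{ if }|S|\le\dim F,\qquad |W(S,F)|\le1\ \text{ if }|S|=\dim F+1. \tag{3.2}
$$

For $(F,S)\in\mathcal P$, set $h_{S,F}=|W(S,F)|$. We claim that, whenever $|S|=\dim G+2$,

$$
\sum_{k\in S}h_{S\setminus\{k\},G}+\sum_{F:\,G\lessdot F}h_{S,F}\in\{0,2\}. \tag{3.3}
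$$

By affine independence, the equations $\sum_{k\in S}\mu_k=1$ and $\sum_{k\in S}\mu_k\pi_Ga_k=0$ define a line in $\mathbb R^S$. The compact set $W(S,G)$ is cut from this line by the inequalities $\mu_k\ge0$, $k\in S$, and by one inequality for each facet $\Gamma_F$ of $\Gamma_G$. Within $W(S,G)$, these inequalities are tight exactly on $W(S\setminus\{k\},G)$ and $W(S,F)$, respectively. Thus, the sum in (3.3) counts the pairs formed by a point of $W(S,G)$ and an inequality that is tight there.

Two inequalities cannot be tight at the same point, since that point would lie in a set $W(S',F')$ with $|S'|\le\dim F'$. If $W(S,G)$ is nonempty, it is therefore a nondegenerate segment with exactly one tight inequality at each end. An inequality that is tight at an interior point would be tight on the whole segment, contrary to (3.2). This proves (3.3).

Define $H:\mathcal S\to\mathcal V$ by $H\emptyset=\emptyset$ and $HS=\sum_Fh_{S,F}F$. By (3.2), no function $\langle a_k,\cdot\rangle$ is minimized along an edge, so $H\{k\}$ is a single vertex. Together with (3.3), this gives $DH=H\partial$.

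*Step 3: the trace.* By (2.3), the map $\Phi=ZH$ commutes with $\partial$. Let $\sigma S=S\cup\{1\}$ if $1\notin S$ and $\sigma S=0$ otherwise. Then $\partial\sigma+\sigma\partial$ is the identity on $\mathcal S$. Over the two-element field,

$$
\operatorname{tr}\Phi=\operatorname{tr}(\Phi\partial\sigma)+\operatorname{tr}(\Phi\sigma\partial)=\operatorname{tr}(\partial\Phi\sigma)+\operatorname{tr}(\partial\Phi\sigma)=0.
$$

Summing the diagonal entries directly, with the entry at $\emptyset$ equal to one, gives

$$
\operatorname{tr}\Phi=1+\sum_{(F,S)\in\mathcal P}z_{F,S}\,h_{S,F}.
$$

Hence some active pair has a point $\mu\in W(S,F)$. The vector $a=\sum_k\mu_ka_k$ lies in $\Gamma_F$, so $\xi^{F,S}$ minimizes $\langle a,\cdot\rangle$ over $\Xi$. This gives $\langle a,\xi^{F,S}-\bar\xi\rangle\le0$, which contradicts (3.1). ∎

The number of points in the certificate does not depend on how complicated the sets $C_k$ are. The list of patterns does not depend on these sets at all, which is why we can optimize over them.

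**3.2 Corollary** (exact training). *Let $x\in X$, $y^1,\dots,y^K\in Y$, and $\varepsilon\ge0$. One has $\min_k\psi(\xi,x,y^k)\le\varepsilon$ for all $\xi\in\Xi$ if and only if there are a pattern $z$ and points $\xi^{F,S}\in F$ with*

$$
\psi(\xi^{F,S},x,y^k)\le\varepsilon\qquad\forall\text{ active }(F,S),\ k\in S. \tag{3.4}
$$

*In particular, the feasible set of* (FA) *is the union, over all patterns, of the projections of the feasible sets of* (TP)$(z)$.

**Proof.** Apply Theorem 3.1 to $C_k=\{\xi\mid\psi(\xi,x,y^k)\le\varepsilon\}$. ∎

The proof uses only that $\psi$ is continuous and convex in $\xi$. The corollary therefore allows uncertain matrices, nonlinear constraints, and integer decisions.

## 4 Decomposition Algorithm and Error Bounds

### 4.1 Fixed Matrices

**Decomposition Algorithm for (FA).**

**Step 1.** List the faces of $\Xi$ of dimension at most $K-1$.

**Step 2.** Generate all patterns as in Proposition 2.1.

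**Step 3.** Solve (TP)$(z)$ for each pattern. Return the best decisions found together with their AMDR.

If every training problem is infeasible, the algorithm reports infeasibility. If one is unbounded, it reports unboundedness.

**4.1 Theorem** (finite linear decomposition). *Suppose that* (FA) *has fixed matrices and $K\ge2$. The Decomposition Algorithm solves it using $\Pi$ linear programs, each of size polynomial in the input size and $\binom{N+K}{K}$. The running time is*

$$
2^{O\left(\binom{N+K-1}{K-1}\right)}
$$

*times a polynomial in the input size. In particular, it is polynomial when $K$ and $N$ are bounded. If some decisions are integer, the same decomposition holds with mixed-integer linear programs.*

**Proof.** Correctness follows from Corollary 3.2, and the counts follow from Proposition 2.1. Each face in Step 1 is the smallest face containing some set of at most $K$ vertices, and that face can be found by linear programming. Finally, $|\mathcal P|\le2^{N+K}$ and $\binom{N+K-1}{K-1}\ge\max\{N,K\}$, so factors polynomial in $|\mathcal P|$ are absorbed in the stated bound. ∎

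For fixed $K$, the linear programs have polynomial size, and their number depends only on $f_0,\dots,f_{K-2}$. This is the extension conjectured in [8]. The degree of the polynomial in the running time is independent of $K$ and $N$. The enumeration can also be left to a solver.

**4.2 Corollary** (single formulation). *With fixed matrices,* (FA) *has an exact mixed-integer linear formulation with $\sum_{j=0}^{K-2}f_j\binom{K-1}{j+1}$ binary variables. Its size is polynomial in the input size and $K$ if either $K$ or $r$ is bounded.*

**Proof.** Let $M_i=\max_\Xi b_i-\min_\Xi b_i$. Treat the pattern as a variable and impose

$$
\xi^{F,S}\in F,\qquad Ax+By^k\le b(\xi^{F,S})+(1-z_{F,S})M\qquad\forall(F,S)\in\mathcal P,\ k\in S.
$$

Every solution is feasible in (FA) by Corollary 3.2. Conversely, take a feasible solution of (FA). Replace each $y^k$ that serves no point of $\Xi$ by one that does, which does not increase the objective. The constraints with $z_{F,S}=0$ then hold automatically, and Corollary 3.2 supplies the rest.

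Only the entries $z_{F,S}$ with $K\notin S$ need to be declared binary. We restrict the others to $[0,1]$. They are determined by (2.1) and by the modulo-two sums in Proposition 2.1. Such a sum is built from two-term sums $w\equiv u+u'$, each of which is enforced for binary $u,u'$ by

$$
|u-u'|\le w\le\min\{u+u',\,2-u-u'\}.
$$

The size bound follows from $|\mathcal P|\le\sum_{j\le\min\{r,K-1\}}(NK)^{j+1}$. ∎

The certificate can also be applied repeatedly. Consider $J$ stages with polytopes $\Xi_1,\dots,\Xi_J$, a first-stage decision $x$, and a decision $y^{k_1\cdots k_t}$ for each sequence of $t\le J$ choices from $[K]$. With $b$ affine, we minimize a linear function subject to

$$
\forall\xi_1\in\Xi_1\ \exists k_1\ \cdots\ \forall\xi_J\in\Xi_J\ \exists k_J:\quad Ax+\sum_{t=1}^JB_t\,y^{k_1\cdots k_t}\le b(\xi_1,\dots,\xi_J).
$$

**4.3 Corollary** (multiple stages). *This problem is solvable in polynomial time if $J$, $K$, and the number of vertices of each $\Xi_t$ are bounded.*

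**Proof.** We eliminate the quantifiers from the inside out. At every step, the remaining condition defines a union of boundedly many projections of polyhedra of polynomial size. This is true initially, and an existential quantifier merely takes a union of $K$ such sets.

For a universal quantifier, let $U_1,\dots,U_L$ be the current projections, and let $u$ collect the variables other than $\xi_t$. The sections $\{\xi_t\mid(u,\xi_t)\in U_l\}$ are closed and convex. By Theorem 3.1 with $L$ in place of $K$, they cover $\Xi_t$ exactly when, for some pattern, there are points $\xi^{F,S}\in F$ with $(u,\xi^{F,S})\in U_l$ for all active $(F,S)$ and $l\in S$. For each of the boundedly many patterns, this again defines a projection of a polyhedron of polynomial size. At the end, boundedly many linear programs remain. ∎

### 4.2 Uncertain Matrices

With uncertain matrices, (TP)$(z)$ is bilinear. It becomes linear when the training points are frozen, and a Lipschitz estimate as in [14] controls the resulting error.

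**4.4 Theorem** (error bound). *Suppose that $X$ and $Y$ are bounded and that $\psi(\cdot,x,y)$ has Lipschitz modulus $\kappa$ on $\Xi$ for all $(x,y)\in X\times Y$. For $\nu\in\mathbb N$, set $\varepsilon=\kappa N\operatorname{diam}\Xi/\nu$. If* (FA) *is feasible, then at most $\Pi(\nu+1)^{N|\mathcal P|}$ linear programs produce decisions with the following properties:*

*(i) Their objective value is no higher than the minimum value of* (FA).

*(ii) Their AMDR violates no constraint by more than $\varepsilon$ at any $\xi\in\Xi$.*

**Proof.** Enumerate the patterns. For each active pair, also enumerate the convex combinations $\xi^{F,S}$ of vertices of $F$ whose weights are multiples of $1/\nu$. For each choice, minimize the objective over $X\times Y^K$ subject to (3.4), and keep the best solution. Corollary 3.2 gives (ii).

For (i), take any feasible solution of (FA) and its training points from Corollary 3.2. For each point, round all weights but one down to multiples of $1/\nu$ and add the excess to the remaining weight. The point stays in its face and moves by at most $N\operatorname{diam}\Xi/\nu$. The given decisions are therefore feasible in one of the linear programs. ∎

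For bounded $K$ and $N$, the effort is polynomial in $\nu$, regardless of the number of decision variables.

## 5 Lower Bounds

We first show that the exponent in Theorem 4.1 has the right order. The *exponential time hypothesis* (ETH) [7] asserts that, for some $\delta>0$, no algorithm decides 3-SAT on $p$ variables in time $2^{\delta p}$ times a polynomial.

**5.1 Theorem** (optimal exponent). *Let $K,n\ge2$, let $p=n^{K-1}$, and let $X\subset[0,1]^p$ be a polytope given by inequalities. In time polynomial in $p$ and the size of $X$, one can construct an instance of* (FA) *with fixed matrices, on a simplex with $N=(K-1)n+K$ vertices, whose feasible first-stage decisions are exactly the points of $X\cap\{0,1\}^p$. Consequently:*

*(a) For each fixed $K\ge2$, there are instances whose feasible set is not a union of fewer than $2^{\Omega(N^{K-1})}$ convex sets.*

*(b) Under ETH, for each fixed $K\ge2$, no algorithm solves* (FA) *with fixed matrices in time $2^{o(N^{K-1})}$ times a polynomial.*

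*(c) Under ETH, no algorithm solves it for all $K$ and $N$ in time $2^{2^{o(N+K)}}$ times a polynomial.*

**Proof.** See Section 7. ∎

Part (a) is unconditional. It also shows that Corollary 4.2 uses the optimal order of binary variables for fixed $K$. Parts (b) and (c) match the bounds $2^{O(N^{K-1})}$ and $2^{2^{O(N+K)}}$ from Theorem 4.1.

For fixed matrices and one-dimensional $\Xi$, a single linear program solves (FA) for any $K$ [8]. This tractability ends in dimension two.

**5.2 Theorem** (planar uncertainty). *With fixed matrices and no first-stage variables, deciding feasibility of* (FA) *is NP-complete in each of the following cases:*

*(a) $K=2$ and $\Xi$ is a polygon.*

*(b) $\Xi$ is a triangle, $y\in\mathbb R^5$, and $K$ is part of the input, written in unary.*

**Proof.** See Section 7. ∎

The last result concerns uncertain matrices. The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to deciding existential sentences about polynomial equations and inequalities over the reals.

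**5.3 Theorem** (uncertain matrices). *Suppose that $X$ and $Y$ are bounded, $A$ depends on $\xi$, and $B$ does not. The following hold whether $y$ is continuous or integer:*

*(a) Deciding feasibility of* (FA) *is NP-hard when $K=2$ and $\Xi$ is an interval.*

*(b) For every fixed $K\ge2$, deciding feasibility is $\exists\mathbb R$-complete when $\Xi$ is a polytope given by inequalities. Hardness holds already for simplices.*

**Proof.** See Section 7. ∎

Part (a) shows that the tolerance in Theorem 4.4 cannot be removed unless P = NP. Part (b) determines, for $K\ge2$, the two entries of [12, Table 3] with continuous first-stage decisions and polyhedral, decision-independent uncertainty. Those problems are not in NP unless $\mathrm{NP}=\exists\mathbb R$.

## 6 Conclusions

A finite training set can guarantee that a list of plans serves a whole polytope, provided that the training points are optimized and their labels satisfy a parity condition. This settles the conjecture of [8] for every $K$ and extends to integer decisions and multiple stages. The lower bounds show that bounded $K$, bounded $N$, and fixed matrices are each needed for exact polynomial-time solution, unless P = NP.

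The dependence on $N$ is optimal for each fixed $K$ under ETH. We have not determined the optimal dependence on $K$ for fixed $N$. The practical strength of the formulation in Corollary 4.2 also remains to be tested.

## 7 Supplementary Material

All $K$ decisions in (FA) face the same constraints. The following lemma lets us give them different roles.

**7.1 Lemma** (prescribed roles). *Let $\Delta$ be the standard simplex with $N_0$ vertices and let $X$ be a polytope. For $k\in[K]$, let*

$$
C_k(x)=\{\xi\in\Delta\mid g_{k,i}(\xi,x)\le0\ \ \forall i\},
$$

*where the finitely many functions $g_{k,i}$ are affine in each argument separately. In polynomial time, one can construct an instance of* (FA) *on a simplex with $N_0+K$ vertices in which $x\in X$ is a feasible first-stage decision if and only if $C_1(x),\dots,C_K(x)$ cover $\Delta$. The matrix $B$ is fixed, and so is $A$ if the $g_{k,i}$ are jointly affine. The variable $y$ may be continuous or binary.*

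**Proof.** Let $(\xi,\mu)$ range over the standard simplex in $\mathbb R^{N_0+K}$, and let $e_k$ denote unit vectors. Set $m=\sum_k\mu_k$ and $\hat\xi=\xi+me_1\in\Delta$. From the coefficients, compute $M$ with $|g_{k,i}|\le M/2$ on $\Delta\times X$. Take $Y=\{y\in[0,1]^K\mid\sum_ky_k=1\}$ and the constraints

$$
y_k\ge2\mu_k-1,\qquad g_{k,i}(\hat\xi,x)\le M(1-y_k+m)\qquad\forall k,i.
$$

The vertex with $\mu_k=1$ is served only by $y=e_k$. The $K$ decisions in a feasible solution are therefore $e_1,\dots,e_K$. Since $e_k$ serves $(\xi,0)$ only if $\xi\in C_k(x)$, these sets cover $\Delta$.

Conversely, suppose that they cover $\Delta$. If some $\mu_k>1/2$, then $e_k$ serves $(\xi,\mu)$. Otherwise, $e_k$ serves it for any $k$ with $\hat\xi\in C_k(x)$. ∎

**Proof of Theorem 5.1.** Let $q=K-1$. Let $\Delta$ be the standard simplex with coordinates $\xi_{i,a}$, $i\in[q]$, $a\in[n]$. Put

$$
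s_i=\sum_a\xi_{i,a},\qquad R=\{\xi\in\Delta\mid s_i\le1/q\ \ \forall i<q\}.
$$

Index the components of $x$ by $\omega\in[n]^q$ and define

$$
\rho_\omega(\xi)=\sum_{i<q}\big(1-q\,\xi_{i,\omega_i}\big)+q\sum_{a\ne\omega_q}\xi_{q,a},\qquad g_\omega=1-2\rho_\omega .
$$

Every term of $\rho_\omega$ is nonnegative on $R$. If $\omega$ and $\omega'$ differ in a position $i<q$, then $\rho_\omega+\rho_{\omega'}\ge2-qs_i\ge1$ on $R$. If they differ in position $q$, then $\rho_\omega+\rho_{\omega'}\ge qs_q\ge1$ on $R$. Thus, at each point of $R$, all $g_\omega$ are at most one and at most one of them is positive.

We apply Lemma 7.1 to $C_k=\{\xi\in\Delta\mid s_k\ge1/q\}$ for $k<q$ and

$$
C_q(x)=\{\xi\in R\mid g_\omega(\xi)\le x_\omega\ \forall\omega\},\qquad C_K(x)=\{\xi\in R\mid g_\omega(\xi)\le1-x_\omega\ \forall\omega\}.
$$

If $x$ is binary, then the last two sets cover $R$, and the others cover $\Delta\setminus R$.

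Conversely, suppose that the sets cover $\Delta$. Let $\xi^\omega$ have the entry $1/q$ in each position $(i,\omega_i)$ and zeros elsewhere. Moving from $\xi^\omega$ toward the vertex with index $(q,\omega_q)$ immediately leaves every $C_k$ with $k<q$. The closed set $C_q(x)\cup C_K(x)$ therefore contains $\xi^\omega$. Since $g_\omega(\xi^\omega)=1$, we obtain $x_\omega\in\{0,1\}$. This completes the construction.

For (a), take $X=[0,1]^p$. The feasible set projects onto $2^p$ isolated points, and each convex subset projects onto at most one of them. For fixed $K$, one has $p=\Omega(N^{K-1})$.

For (b), consider a 3-SAT formula with $p_0\ge2$ variables. Choose $n=\lceil p_0^{1/(K-1)}\rceil$, and let $X$ require that the literals in each clause sum to at least one. The instance is feasible exactly when the formula is satisfiable, and $N^{K-1}=O(p_0)$.

For (c), choose instead $n=2$ and $K=\lceil\log_2p_0\rceil+1$. Then $N+K=O(\log p_0)$, and the assumed algorithm would run in time $2^{o(p_0)}$ times a polynomial. ∎

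**Proof of Theorem 5.2.** Membership in NP follows from Corollary 4.2.

Consider (a). The NP-complete set splitting problem [5] asks whether $[n]$ can be partitioned into two classes so that no member of a given family $\mathcal E$ lies within one class. Let $\Xi$ be the convex hull of the points $(j,j^2)$, $j\in[n]$, and let

$$
Y=\Big\{y\in[0,1]^n\ \Big|\ \sum_{j\in E}y_j\le|E|-1\ \ \forall E\in\mathcal E\Big\}.
$$

Impose $y_j\ge g_j(\xi)=1-2(\xi_2-2j\xi_1+j^2)$ for all $j$.

A decision serving the vertex $(j,j^2)$ has $y_j=1$. Assigning each $j$ to such a decision therefore splits $\mathcal E$. Conversely, if $\xi$ is a convex combination of the vertices with weights $\lambda_i$, then

$$
g_j(\xi)=1-2\sum_i\lambda_i(i-j)^2\le2\lambda_j-1.
$$

At most one $g_j(\xi)$ is positive, and none exceeds one. The indicator vectors of the two classes of a splitting thus serve all of $\Xi$.

Consider (b). The NP-complete 3-partition problem [5] asks whether $3p$ positive integers with sum $pW$, each strictly between $W/4$ and $W/2$, can be divided into $p$ groups with sum $W$. Set

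$$
K=4p+1,\qquad L_1=K,\qquad L_2=(K-1)^2,\qquad L_3=pW+p+1.
$$

Give each index $j\in\{0,\dots,K-1\}$ a length $\ell_j$ and a window $[\alpha_j,\beta_j]$ as follows:

- A total of $3p$ indices receive the given integers as lengths and the window $[0,L_3]$.
- The other $p+1$ indices receive length one and the windows $[i(W+1),\,i(W+1)+1]$, $i=0,\dots,p$. Index $K-1$ receives the first of these windows, and index $K-2$ receives the last.

The lengths sum to $L_3$. Hence the 3-partition instance is solvable if and only if $[0,L_3]$ can be covered by intervals, one for each $j$, of length at most $\ell_j$ and contained in $[\alpha_j,\beta_j]$.

A decision $y=(t,s,s',u,u')$ represents the intervals $I_1=[t,t+1]$, $I_2=[s,s']$, and $I_3=[u,u']$. Write $\delta_j=s-2jt+j^2$. The polytope $Y$ requires $s\le s'\le s+2t+1$, $u\le u'$, $I_i\subset[0,L_i]$ for $i=1,2,3$, and, for all $j$,

$$
\delta_j\ge0,\qquad u'-u\le\ell_j+L_3\delta_j,\qquad u\ge\alpha_j-L_3\delta_j,\qquad u'\le\beta_j+L_3\delta_j .
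$$

Let $\Xi$ be a triangle with barycentric coordinates $(\xi_0,\xi_1,\xi_2)$, and let $L=\max_iL_i$. Define

$$
(P_1,\rho_1)=(L_1\xi_1,\ \xi_2),\qquad(P_2,\rho_2)=(L_2\xi_2,\ \xi_1),\qquad(P_3,\rho_3)=(L_3\xi_2,\ \xi_0).
$$

For $i=1,2,3$, the $i$th uncertain requirement is that $P_i$ lie within distance $2L^2\rho_i$ of $I_i$. It consists of two linear inequalities with fixed matrices.

Suppose that the instance is feasible. On the edge $\rho_i=0$, the $K$ intervals $I_i$ must cover $[0,L_i]$. For $i=1$, this forces $t=j$ in decision $j$, after reindexing. Then $\delta_j\ge0$ gives $s\ge j^2$ in that decision.

In decision $K-1$, the interval $I_2$ is the single point $L_2$. The remaining intervals $I_2$ have lengths at most $2j+1$, and these bounds sum to $L_2$. They therefore have full length and disjoint interiors. Descending from $j=K-2$, we find that interval $j$ ends no later than $(j+1)^2$, and hence $s=j^2$. Thus, $\delta_j=0$ in every decision $j$. The intervals $I_3$ respect their lengths and windows, so the 3-partition instance is solvable.

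Conversely, given a solution, let decision $j$ have $t=j$, $s=j^2$, $s'=\min\{(j+1)^2,L_2\}$, and the corresponding interval $I_3$. Since $\delta_i=(i-j)^2\ge1$ for $i\ne j$, it belongs to $Y$. For each $i$, the intervals $I_i$ cover $[0,L_i]$.

Requirement $i$ holds for every decision when $\rho_i\ge1/(2L)$. If at most one $\rho_i$ is smaller than this, we select a decision with $P_i\in I_i$. Otherwise, two barycentric coordinates are below $1/(2L)$ and the third exceeds $1-1/L$. The two relevant values $P_i$ then lie within distance one of the ends of $[0,L_i]$ associated with the nearby vertex. Decision $0$, $K-1$, or $K-2$ serves the point according to whether the large coordinate is $\xi_0$, $\xi_1$, or $\xi_2$. ∎

**Proof of Theorem 5.3.** We first show that two decisions can enforce any number of products. Let the first-stage variables include $\alpha_j,\beta_j\in[1,2]$ and $\gamma_j\in[1,4]$, $j\in[p]$. Let

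$$
\Xi=\{\xi\in[0,\infty)^p\mid s\le3\},\qquad s=\sum_j\xi_j .
$$

With $y\in[0,1]$, impose $s-2\le y\le s$ and, for all $j$,

$$
\begin{aligned}
\xi_j&\le\alpha_j+6y, & \beta_j\xi_j&\le\gamma_j+6y,\\
2s-\xi_j&\ge\alpha_j-6(1-y), & \beta_j(2s-\xi_j)&\ge\gamma_j-6(1-y).
\end{aligned}
$$

We claim that two decisions can serve $\Xi$ if and only if $\gamma_j=\alpha_j\beta_j$ for all $j$.

The points with $s=0$ and $s=3$ force the decisions to be $y=0$ and $y=1$. On the edge $\xi=te_j$, $t\in[0,3]$, the first requires $t\le\min\{\alpha_j,\gamma_j/\beta_j\}$. The second requires $t\ge\max\{\alpha_j,\gamma_j/\beta_j\}$. The minimum lies in $[1/2,2]$, so the edge is covered only if the two numbers agree.

Conversely, suppose that all products hold. Then $y=0$ serves the points with $s\le2$ and $\xi_j\le\alpha_j$ for all $j$. The decision $y=1$ serves those with $s\ge1$ and $2s-\xi_j\ge\alpha_j$ for all $j$. If $s>2$, the latter conditions hold because $2s-\xi_j\ge s$. If $\xi_i>\alpha_i$ for some $i$, they hold because $s>1$, $2s-\xi_i\ge\xi_i$, and $2s-\xi_j\ge2\xi_i>2$ for $j\ne i$. This proves the claim.

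Consider (a). It suffices to show that linear constraints together with a single product are NP-hard. Results of this type are known [9], and we give a short argument based on a variant of the tent-map expansion of the square in [17].

Given a 3-SAT formula on $n$ variables, introduce $\tau_1,\dots,\tau_{n+1}\in[0,1]$ with

$$
\tau_{n+1}=0,\qquad\tau_{j+1}\le5\min\{\tau_j,1-\tau_j\}\quad\forall j\in[n].
$$

Let $\varphi(t)=t(1-t)$. This function is symmetric about $1/2$ and strictly increasing on $[0,1/2]$. Hence

$$
\varphi(\tau_j)\ge\varphi(\tau_{j+1}/5)=\big(4\tau_{j+1}+\varphi(\tau_{j+1})\big)/25,
$$

with equality exactly when $\min\{\tau_j,1-\tau_j\}=\tau_{j+1}/5$. Iterating gives

$$
\varphi(\tau_1)\ge4\sum_{j=1}^n25^{-j}\tau_{j+1},
$$

with equality exactly when all $n$ of these equalities hold. We enforce equality through the single product $\gamma_1=\alpha_1\beta_1$, where

$$
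\alpha_1=1+\tau_1,\qquad\beta_1=2-\tau_1,\qquad\gamma_1=2+4\sum_{j=1}^n25^{-j}\tau_{j+1}.
$$

Each $\tau_j$, $j\in[n]$, then lies in $[0,1/5]$ or in $[4/5,1]$, which we read as false or true. Every truth assignment occurs, since we can set $\tau_j=\tau_{j+1}/5$ or $\tau_j=1-\tau_{j+1}/5$ successively for $j=n,\dots,1$. Represent literals by $\tau_j$ and $1-\tau_j$. A clause is satisfied exactly when its three literals sum to at least $4/5$. We place all these linear conditions in $X$. The claim with $p=1$, for which $\Xi=[0,3]$, proves (a).

Consider (b). By [1], it is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $v=1$, $v+v'=v''$, and $vv'=1$ has a solution with all variables in $[1/2,2]$. We place the bounds and the linear equations in $X$. For the $j$th equation of the form $vv'=1$, we add

$$
\alpha_j=(2v+2)/3,\qquad\beta_j=(2v'+2)/3,\qquad\gamma_j=(4v+4v'+8)/9 .
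$$

These numbers lie in the required intervals, and $\gamma_j=\alpha_j\beta_j$ exactly when $vv'=1$. The claim gives hardness for $K=2$. For $K>2$, identify $\Xi$ affinely with a standard simplex. Then apply Lemma 7.1 to the sets served by $y=0$ and $y=1$ together with $K-2$ empty sets. All recourse decisions in these reductions are forced to be binary, so the reductions also apply to integer $y$.

For membership, write the $m$ uncertain constraints as $g_i(\xi,x,y)\le0$. The decisions serve $\Xi$ if and only if

$$
\max_{\xi\in\Xi}\ \min_{k\in[K]}\ g_{i_k}(\xi,x,y^k)\le0\qquad\forall(i_1,\dots,i_K)\in[m]^K .
$$

For given decisions, each left-hand side is the value of a linear program. By duality, it is nonpositive exactly when there are multipliers satisfying a system of polynomial size, whose equations and inequalities are polynomial in the multipliers and the decisions. For fixed $K$, there are polynomially many such systems. Bounded integer variables can be expanded into binary digits $w$ satisfying $w(1-w)=0$. We obtain an existential sentence of polynomial length that is equivalent to feasibility of (FA). ∎
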